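\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the stable classification\\ of Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auroux showed that Lefschetz fibrations over $S^2$ with the same numerical
invariants become isomorphic after enough fiber sums with a fixed fibration.
We give a short proof. Once the fixed fibration is formally inverted, the
non-separating curves generate a central extension of the mapping class
group. By Wajnryb's presentation its kernel needs at most two generators,
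and one pencil on a quadric surface shows that length and signature
distinguish the elements of this kernel. The argument uses no sections,
covers all genera $g\ge2$, and allows the fixed fibration to be any one
with surjective monodromy.

\medskip\noindent
\textbf{AMS Classification numbers}\quad 57R17; 57K20

\noindent
\textbf{Keywords:} Lefschetz fibrations, fiber sums, Hurwitz equivalence,
central extensions
\end{abstract}

\section{Introduction}

By Donaldson's work \cite{Do}, a closed symplectic 4--manifold has a blow-up
which fibers over the sphere with nodal singular fibers. One would therefore
like to know how far such a fibration is determined by numerical data. Our
conventions are as follows.

\begin{definition}
Let $M$ be a closed oriented 4--manifold. A smooth map $f\colon M\to S^2$
with connected fibers is a \emph{Lefschetz fibration} if its critical points
lie in distinct fibers and each has the form $(z_1,z_2)\mapsto z_1z_2$ in
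complex charts compatible with the orientations. An \emph{isomorphism} is a
pair of orientation-preserving diffeomorphisms, of the total spaces and of
the bases, commuting with the projections.
\end{definition}

Let $g$ be the genus of a regular fiber. A singular fiber is either
irreducible, or has two components of genera $h$ and $g-h$, in which case it
is \emph{reducible of type $h$}, where $0\le h\le g/2$. Type $0$ is allowed.
The monodromy takes values in the mapping class group $\Map_g$ of the closed
surface $\Sigma_g$. Two fibrations of the same genus have a \emph{fiber sum}
$f\#f'$, formed by gluing the complements of neighborhoods of regular fibers.

A classification up to isomorphism is available in genus $1$ \cite{Mo} and
partly in genus $2$ \cite{ST}. Allowing fiber sums with a fixed fibration
makes the problem much more tractable. This was shown in genus $2$ by Auroux
\cite{Au1}, follows in the hyperelliptic case from work of Kharlamov and
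Kulikov \cite{KK}, and holds in general by the main theorem of \cite{Au2}:

\begin{theorem}[Auroux]\label{thm:main}
In each genus $g$ there is a Lefschetz fibration $f^0_g$ for which the
following holds. Suppose that $f$ and $f'$ are Lefschetz fibrations of
genus $g$ with chosen sections, and that they agree in

{\rm(i)} the Euler characteristic and the signature of the total space;

{\rm(ii)} the self-intersection number of the section;

{\rm(iii)} the number of reducible fibers of type $h$, for every $h$.

\noindent
Then $f\#n\,f^0_g$ is isomorphic to $f'\#n\,f^0_g$ as soon as $n$ is
sufficiently large.
\end{theorem}

A fibration with $r$ singular fibers has Euler characteristic $4-4g+r$, so
(i) says that $f$ and $f'$ have the same $r$ and the same signature.

For $g\le1$ the theorem is classical. Reducible fibers then come from blowing
up points in distinct regular fibers, and the position of the points does
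not affect the isomorphism class. In genus $0$, the two $S^2$--bundles over
$S^2$ become isomorphic after one blow-up, so we let $f^0_0$ be that blow-up.
In genus $1$, a fibration with $r>0$ singular fibers, all irreducible, is
isomorphic to the elliptic fibration $E(r/12)$ \cite{Mo}, so we let
$f^0_1=E(1)$. In both cases $n\ge1$ suffices. From now on $g\ge2$.

Call a Lefschetz fibration \emph{universal} if its monodromy is onto
$\Map_g$. Such fibrations exist (Section~\ref{s:univ}), and those constructed
in \cite{Au2} are examples. Theorem~\ref{thm:main} is thus contained in the
following statement.

\begin{theorem}\label{thm:strong}
Let $f^0$ be any universal fibration of genus $g\ge2$. If two genus $g$
Lefschetz fibrations $f,f'$ satisfy {\rm(i)} and {\rm(iii)}, then
$f\#n\,f^0$ and $f'\#n\,f^0$ are isomorphic for all large $n$, whichever
gluing maps are used.
\end{theorem}

Auroux's proof constructs four explicit factorizations adapted to the
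relations of the mapping class group, follows a sequence of rewritings from
one monodromy to the other, and finishes by computing four signatures with a
matrix algorithm. Endo, Hasegawa, Kamada and Tanaka \cite{EHKT} gave another
proof for $g\ge3$, using a graphical calculus of charts and a signature
formula based on Meyer's cocycle. Their theorem already dispenses with
sections, which need not exist \cite{BH}. It also covers achiral fibrations
and bases of higher genus, which we do not consider.

Like both of these proofs, ours rests on a presentation of the mapping class
group, but it uses only the number and the shape of the relations. No
relation has to be realized by a fibration, and the signature of a relation
is never evaluated. The only signature we compute is that of a blow-up of
$\CP^1\times\CP^1$.

Several of the ideas have earlier sources. Inverting a central element of a
monoid of factorizations is a technique from the theory of Hurwitz spaces;
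it goes back to Conway and Parker (see \cite{FV}) and is developed in
\cite{EVW,Lo,Wo}. Central extensions of $\Map_g$ generated by curves were
studied by Gervais \cite{Ge} and Nosaka \cite{No}. For $g\ge3$, Nosaka
obtains the counterpart of our Theorem~\ref{thm:kernel} from the computation
of $H_2(\Map_g)$ and the signatures of relations found by Endo and Nagami
\cite{EN}; we need neither. Bounding a central kernel by inspecting
Wajnryb's relations is in the spirit of Pitsch \cite{Pi}, and playing two
invariants against two relations is the last step of \cite{Au2}. The
contribution of this note is to combine these ideas into a direct proof, in
which a divisibility argument replaces the signature calculations.

Section~\ref{s:fact} sets up the monoid of factorizations, and
Section~\ref{s:univ} deals with universal ones. Section~\ref{s:stab} studies
the central extension, and Section~\ref{s:proof} deduces the theorems.

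\section{The monoid of factorizations}\label{s:fact}

A \emph{curve} is an isotopy class of unoriented simple closed curves on
$\Sigma_g$, possibly contractible. We write $t_c$ for the positive Dehn twist
along $c$, and compose mapping classes from right to left. We use three
standard facts \cite{FM}: $\phi\,t_c\,\phi^{-1}=t_{\phi(c)}$; a
non-separating curve is determined by its twist; and $\Map_g$ is transitive
on non-separating curves, and on separating curves of each type $h$.

\begin{definition}
The \emph{monoid of factorizations} $\cF$ has one generator for each curve,
subject to the \emph{Hurwitz relations} $a\cdot b=t_a(b)\cdot a$ for all
curves $a,b$. We let $\pi\colon\cF\to\Map_g$ be the homomorphism
$c\mapsto t_c$, and $\ell\colon\cF\to\Z$ the word length. We put
$\cF_1=\pi^{-1}(1)$.
\end{definition}

The group $\Map_g$ acts on $\cF$ letter by letter. Moving the letters of $x$
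past those of $y$, one Hurwitz relation at a time, gives
\begin{equation}\label{eq:move}
x\cdot y=\pi(x)(y)\cdot x\qquad(x,y\in\cF).
\end{equation}
In particular the elements of $\cF_1$ are central in $\cF$.

We recall the dictionary with fibrations (\cite{Ka,Ma}; see also
\cite[Chapter~8]{GS}). The vanishing cycles of a Lefschetz fibration, listed
along a system of paths, form a word representing an element of $\cF_1$.
Every element of $\cF_1$ arises in this way, from a fibration which is unique
up to isomorphism. Reducible fibers of type $h$ correspond to separating
letters of type $h$. The fiber sums of the fibrations given by $x$ and $y$
are given by the products $x\cdot\phi(y)$, where $\phi\in\Map_g$ is the
gluing map.

For $x\in\cF_1$, let $\sigma(x)$ be the signature of the total space. Since
$\Sigma_g\times D^2$ has signature zero, Novikov additivity gives
\begin{equation}\label{eq:add}
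\sigma(x\cdot y)=\sigma(x)+\sigma(y)\qquad(x,y\in\cF_1).
\end{equation}

\section{Universal factorizations}\label{s:univ}

Here is Wajnryb's presentation \cite[Theorems 1--3]{Wa}, in as much detail
as we need. Items (a)--(d) are his relations (M1)--(M4).

\begin{theorem}[Wajnryb]\label{thm:present}
For $g\ge2$ there are non-separating curves $c_0,\dots,c_{2g}$ whose twists
$a_0,\dots,a_{2g}$ generate $\Map_g$, with the following defining relations:

{\rm(a)} for each pair $i<j$, either $a_ia_j=a_ja_i$ or
$a_ia_ja_i=a_ja_ia_j$;

{\rm(b)} one \emph{chain relation}, between positive words of lengths $20$
and $10$;

{\rm(c)} if $g\ge3$, one \emph{lantern relation}, between a product of four
conjugates of generators and a product of three conjugates of generators;

{\rm(d)} one relation $[p,\,qa_0q^{-1}]=1$, for certain words $p,q$.

\noindent
Omitting {\rm(d)} gives a presentation of $\Map_{g,1}$, the mapping class
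group of the genus $g$ surface with one boundary component.
\end{theorem}

We shall need just one example of a Lefschetz fibration.

\begin{lemma}\label{l:pencil}
There is a word $w\in\cF_1$ in non-separating curves with $\ell(w)=8g+4$ and
$\sigma(w)=-(4g+4)$.
\end{lemma}

\begin{proof}
Take a Lefschetz pencil of curves of bidegree $(2,g+1)$ on
$\CP^1\times\CP^1$. These curves have genus $g$, and there are $4g+4$ base
points. Blowing them up gives a Lefschetz fibration with signature $-(4g+4)$
and Euler characteristic $4g+8$, hence with $8g+4$ singular fibers. A
reducible member would have two components, of bidegrees $(i,j)$ and
$(2-i,g+1-j)$, with intersection number $1$. But that number is
$i(g+1-j)+j(2-i)$, which is even for $i=0,2$ and equals $g+1$ for $i=1$.
\end{proof}

Say that $z\in\cF_1$ is \emph{universal} if it is represented by a word whose
twists generate $\Map_g$; these are the factorizations of universal
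fibrations. To construct one, choose $\phi_i\in\Map_g$ taking the first
letter of $w$ to $c_i$, and set $z=\phi_0(w)\cdots\phi_{2g}(w)$. The
corresponding fibration has no reducible fibers and can serve as $f^0_g$.

The next lemma is essentially an observation of Auroux
\cite[Section~2]{Au2}. We include its proof.

\begin{lemma}\label{l:univ}
A universal element $z$ is fixed by $\Map_g$. For every non-separating curve
$c$ there is $v\in\cF$ with $z=c\cdot v=v\cdot c$.
\end{lemma}

\begin{proof}
If $z=c\cdot v$ for some curve $c$, then $\pi(v)=t_c^{-1}$ fixes $c$, so
$v\cdot c=c\cdot v$ by \eqref{eq:move}. Thus a word representing $z$ may be
permuted cyclically, and each of its letters $c$ satisfies
$z=c\cdot v=v\cdot c$ for some $v$. It follows that
$t_c(z)=t_c(v)\cdot c=c\cdot v=z$. For a suitable word these twists generate
$\Map_g$, which proves the first claim. Such a word contains a
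non-separating letter, because separating twists act trivially on
$H_1(\Sigma_g)$. The second claim holds for that letter, and hence, by
invariance of $z$, for all non-separating curves.
\end{proof}

\section{Factorizations up to stabilization}\label{s:stab}

Fix a universal element $z$. Since $z$ is central, we can form the monoid of
fractions $\cS=\cF[z^{-1}]$. Its elements are written $xz^{-m}$, with
$x\in\cF$ and $m\ge0$, and $xz^{-m}=yz^{-n}$ means that $xz^{n+k}=yz^{m+k}$
in $\cF$ for some $k\ge0$. Thus for $x,y\in\cF$,
\begin{equation}\label{eq:stable}
x=y\ \text{ in }\cS\quad\Longleftrightarrow\quad
xz^n=yz^n\ \text{ in }\cF\text{ for all large }n.
\end{equation}
The homomorphisms $\pi$ and $\ell$ extend to $\cS$. The submonoid
$\cS_1=\pi^{-1}(1)$ consists of the fractions with numerator in $\cF_1$, so
it is central. By \eqref{eq:add}, the formula
$\sigma(xz^{-m})=\sigma(x)-m\,\sigma(z)$ gives a well-defined homomorphism
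$\sigma\colon\cS_1\to\Z$.

By Lemma~\ref{l:univ}, each non-separating curve has an inverse $vz^{-1}$ in
$\cS$. Let $U\subset\cS$ be the group generated by the non-separating curves.
It maps onto $\Map_g$, with central kernel $K=U\cap\cS_1$. Since $z^{-1}$ is
central, \eqref{eq:move} gives
\begin{equation}\label{eq:conj}
u\cdot c\cdot u^{-1}=\pi(u)(c)\qquad\text{for every }u\in U
\text{ and every curve }c.
\end{equation}
The goal of this section is the following.

\begin{theorem}\label{thm:kernel}
The homomorphism $(\ell,\sigma)\colon K\to\Z^2$ is injective.
\end{theorem}

\begin{lemma}\label{l:gens}
If $g\ge3$, then $K$ is generated by two elements $\gamma,\lambda$ with
$\ell(\gamma)=10$ and $\ell(\lambda)=1$. If $g=2$, it is generated by one
element $\gamma$ with $\ell(\gamma)=10$.
\end{lemma}

\begin{proof}
Let $\rho$ be the homomorphism from the free group on $a_0,\dots,a_{2g}$ to
$U$ given by $a_i\mapsto c_i$. Then $\pi\rho$ is the quotient map of
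Theorem~\ref{thm:present}. Any non-separating curve can be written
$\pi\rho(u)(c_0)$, and so equals $\rho(ua_0u^{-1})$ by \eqref{eq:conj}. Hence
$\rho$ is onto, and $K$ is normally generated by the images of Wajnryb's
relators. As $K$ is central, these images generate it.

Each relation in (a) and (d) can be put in the form $ua_iu^{-1}=a_j$: take
$u=a_j$ and equal indices for a commutation, $u=a_ia_j$ for a braid relation,
and $u=q^{-1}pq$ with $i=j=0$ for (d). Because the relation holds in
$\Map_g$, the mapping class $\pi\rho(u)$ takes $c_i$ to $c_j$. By
\eqref{eq:conj}, the relation therefore holds in $U$ as well. What remains
are the images $\gamma$ and $\lambda$ of the relators (b) and (c), of lengths
$20-10$ and $4-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For $g=2$, the length alone is injective by Lemma~\ref{l:gens}. Let $g\ge3$.
The word $w$ of Lemma~\ref{l:pencil} lies in $K$, so the image of
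$(\ell,\sigma)$ contains the vectors
\[
\bigl(1,\ \sigma(\lambda)\bigr)\qquad\text{and}\qquad
\bigl(8g+4,\ -(4g+4)\bigr).
\]
They are linearly independent, because $\sigma(\lambda)$ is an integer and
$8g+4$ does not divide $4g+4$. Consequently the composite
\[
\Z^2\xrightarrow{\ (i,j)\mapsto\gamma^i\lambda^j\ }K
\xrightarrow{\ (\ell,\sigma)\ }\Z^2
\]
has rank $2$, and is injective. The first arrow is onto, so the second is
injective.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:strong}}\label{s:proof}

It suffices to prove Theorem~\ref{thm:strong}. Let $x,x',z\in\cF_1$ describe
$f,f',f^0$. As $z$ is fixed by $\Map_g$, the two fiber sums are described by
$xz^n$ and $x'z^n$ for any choice of gluings. By \eqref{eq:stable}, it is
enough to show that $x=x'$ in $\cS$.

For each type $h$, choose a separating curve $d_h$ of that type and an
element $u_h\in U$ with $\pi(u_h)=t_{d_h}$. Then $s_h=u_h^{-1}d_h$ lies in
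$\cS_1$, so it is central. Any curve of type $h$ is $\pi(u)(d_h)$ for some
$u\in U$, and by \eqref{eq:conj} it equals
\[
u\,d_h\,u^{-1}=(u\,u_h\,u^{-1})\,s_h\ \in\ U s_h .
\]
Substitute this for each separating letter of $x$ and $x'$. If $n_h$ is the
number of reducible fibers of type $h$, which by (iii) is the same for $f$
and $f'$, we get
\begin{equation}\label{eq:normal}
x=k\prod_h s_h^{n_h},\qquad x'=k'\prod_h s_h^{n_h},\qquad k,k'\in U.
\end{equation}
Applying $\pi$ shows that $k,k'\in K$. By (i), $x$ and $x'$ have the same
length and signature, and by additivity so do $k$ and $k'$.
Theorem~\ref{thm:kernel} gives $k=k'$, and hence $x=x'$. \qed

\begin{remark}
The same argument gives an isomorphism that matches the sections, provided
(iii) is refined so as to count, for each $0\le h\le g$, the reducible fibers
whose component \emph{missed by the section} has genus $h$. This refinement
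is necessary for such an isomorphism, and its types are the orbits of
$\Map_{g,1}$ on separating curves.

Indeed, fibrations with sections are described by words of curves on the
surface with one boundary component, whose products are powers of the
boundary twist. Hypothesis (ii) says that $\pi(x)=\pi(x')$. Choose such a
word $z$ whose twists generate $\Map_{g,1}$; the construction of
Section~\ref{s:univ} provides one, with an exceptional sphere as the section
of $w$. The boundary twist is central and fixes every curve. So $z$ is
central, and Lemma~\ref{l:univ}, the definitions of $\cS$, $U$ and
$K=\ker(\pi|_U)$, Lemma~\ref{l:gens} and \eqref{eq:normal} all carry over.
Now $\pi(k)=\pi(k')$, that is, $k^{-1}k'\in K$.

Capping off the boundary is injective on $K$: it sends the generators of
Lemma~\ref{l:gens} to the corresponding elements for the closed surface,
which are independent by the proof of Theorem~\ref{thm:kernel}. After
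capping, $k$ and $k'$ have trivial product and the same length and signature,
so they become equal. Therefore $k=k'$, and $xz^n$ and $x'z^n$ are Hurwitz
equivalent in $\Map_{g,1}$ for all large $n$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Au1} D.~Auroux, \emph{Fiber sums of genus 2 Lefschetz fibrations},
Turkish J. Math. 27 (2003) 1--10.

\bibitem{Au2} D.~Auroux, \emph{A stable classification of Lefschetz
fibrations}, Geom. Topol. 9 (2005) 203--217.

\bibitem{BH} R.\,\.I.~Baykur, N.~Hamada, \emph{Sections, pseudosections, and
multisections of Lefschetz fibrations}, arXiv:2610.01776.

\bibitem{Do} S.\,K.~Donaldson, \emph{Lefschetz pencils on symplectic
manifolds}, J. Differential Geom. 53 (1999) 205--236.

\bibitem{EVW} J.\,S.~Ellenberg, A.~Venkatesh, C.~Westerland,
\emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra
conjecture over function fields, II}, arXiv:1212.0923.

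\bibitem{EHKT} H.~Endo, I.~Hasegawa, S.~Kamada, K.~Tanaka, \emph{Charts,
signatures, and stabilizations of Lefschetz fibrations}, Geom. Topol. Monogr.
19 (2015) 237--267.

\bibitem{EN} H.~Endo, S.~Nagami, \emph{Signature of relations in mapping
class groups and non-holomorphic Lefschetz fibrations}, Trans. Amer. Math.
Soc. 357 (2005) 3179--3199.

\bibitem{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press (2012).

\bibitem{FV} M.\,D.~Fried, H.~V\"olklein, \emph{The inverse Galois problem
and rational points on moduli spaces}, Math. Ann. 290 (1991) 771--800.

\bibitem{Ge} S.~Gervais, \emph{Presentation and central extensions of mapping
class groups}, Trans. Amer. Math. Soc. 348 (1996) 3097--3132.

\bibitem{GS} R.\,E.~Gompf, A.\,I.~Stipsicz, \emph{4--manifolds and Kirby
calculus}, Grad. Stud. Math. 20, Amer. Math. Soc. (1999).

\bibitem{Ka} A.~Kas, \emph{On the handlebody decomposition associated to a
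Lefschetz fibration}, Pacific J. Math. 89 (1980) 89--104.

\bibitem{KK} V.~Kharlamov, V.~Kulikov, \emph{On braid monodromy
factorizations}, Izv. Math. 67 (2003) 499--534.

\bibitem{Lo} M.~L\"onne, \emph{Branch stabilisation for the components of
Hurwitz moduli spaces of Galois covers}, arXiv:1904.12917.

\bibitem{Ma} Y.~Matsumoto, \emph{Lefschetz fibrations of genus two: a
topological approach}, in: Topology and Teichm\"uller spaces, World
Scientific (1996) 123--148.

\bibitem{Mo} B.~Moishezon, \emph{Complex surfaces and connected sums of
complex projective planes}, Lecture Notes in Math. 603, Springer (1977).

\bibitem{No} T.~Nosaka, \emph{Finite presentations of centrally extended
mapping class groups}, arXiv:1408.4068.

\bibitem{Pi} W.~Pitsch, \emph{Un calcul \'el\'ementaire de
$H_2(\mathcal{M}_{g,1},\Z)$ pour $g\ge4$}, C. R. Acad. Sci. Paris S\'er. I
Math. 329 (1999) 667--670.

\bibitem{ST} B.~Siebert, G.~Tian, \emph{On the holomorphicity of genus two
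Lefschetz fibrations}, Ann. of Math. 161 (2005) 959--1020.

\bibitem{Wa} B.~Wajnryb, \emph{An elementary approach to the mapping class
group of a surface}, Geom. Topol. 3 (1999) 405--466.

\bibitem{Wo} M.\,M.~Wood, \emph{An algebraic lifting invariant of Ellenberg,
Venkatesh, and Westerland}, Res. Math. Sci. 8 (2021), article 21.

\end{thebibliography}

\end{document}
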